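\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oish}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Sall}{\overline{S}}
\newcommand{\hw}{\widehat{w}}

\title{Optimal-Size Vertex Fault-Tolerant Spanners\\ in Polylogarithmic Time: Distributed and Parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every weighted $n$-vertex graph has an $f$-vertex fault-tolerant (VFT) $(2k-1)$-spanner with $O(f^{1-1/k}n^{1+1/k})$ edges, and this is tight under the girth conjecture. The published algorithms attaining this size are greedy and sequential. [Parter, STOC 2022] gave fast distributed and parallel algorithms whose size bound is larger by a factor $k^3\log n$, the parallel one for unweighted graphs only.

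We remove both the extra factor and the restriction. For all $f$ and $k$, and all $m$-edge graphs with polynomially bounded weights, we compute $f$-VFT $(2k-1)$-spanners with $O(f^{1-1/k}n^{1+1/k})$ edges, where the hidden constant is absolute, by:
\begin{itemize}
\item a randomized CONGEST algorithm with $\Oish(1)$ rounds;
\item a randomized PRAM algorithm with $\Oish(m)$ work and $\Oish(1)$ depth.
\end{itemize}
In these spanners every omitted edge has $f+1$ internally vertex-disjoint replacement paths of stretch $2k-1$. We also obtain $\kappa$-vertex connectivity certificates with $O(\kappa n)$ edges within the same time bounds.
\end{abstract}

\section{Introduction}
A $t$-spanner of a graph is a subgraph that preserves all distances up to a factor $t$. Every weighted graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{ADD}. We study how fast the sparsest spanners can be built in distributed and parallel models when they must also survive vertex failures.

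\subsection{Vertex Fault Tolerant Spanners}
The following notion was introduced for general graphs by Chechik, Langberg, Peleg and Roditty~\cite{CLPR}.

\begin{definition}
A subgraph $H$ of $G=(V,E,w)$ is an \emph{$f$-VFT $t$-spanner} if $\dist_{H\setminus F}(u,v)\le t\cdot\dist_{G\setminus F}(u,v)$ for every $F\subseteq V$ with $|F|\le f$ and all $u,v\notin F$.
\end{definition}

\paragraph{Optimal size.} Write $N=f^{1-1/k}n^{1+1/k}$. For stretch $2k-1$, Dinitz and Krauthgamer \cite{DK} obtained size $\Oish(fN)$.\footnote{$\Oish(\cdot)$ hides a fixed power of $\log n$, independent of $f$ and $k$.} Bodwin, Dinitz, Parter and Vassilevska Williams \cite{BDPW} proved that $\Omega(N)$ edges are necessary under the Erd\H{o}s girth conjecture, and Bodwin and Patel \cite{BP} proved that $O(N)$ edges suffice. Polynomial-time versions of their greedy algorithm followed, with size $O(kN)$ by Dinitz and Robelle \cite{DR}, and with size $O(N)$ by Bodwin, Dinitz and Robelle \cite{BDR}.

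\paragraph{Distributed and parallel algorithms.} The authors of \cite{BDR} asked for efficient distributed and parallel constructions of optimal size. The closest result is due to Parter \cite{Par22}. Her extension of the Baswana--Sen algorithm \cite{BS} gives $O(k^3N\log n)$ edges in $\Oish(m)$ time or $\Oish(1)$ CONGEST rounds. For unweighted graphs it also runs in $\Oish(m)$ work and $\Oish(1)$ depth. A simpler presentation appears in \cite{PPST}.

Part of the loss comes from the standard fault-free tools. On weighted graphs the Baswana--Sen bound is $O(kn^{1+1/k})$. Random shifts give $O(n^{1+1/k})$ edges on unweighted graphs \cite{EN}, but the weighted versions in \cite{MPVX,EN} lose a factor $\log k$ in size and at least $1+\eps$ in stretch.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\textbf{Size} & \textbf{Sequential time} & \textbf{Rounds} & \textbf{$\Oish(m)$ work, $\Oish(1)$ depth} & \textbf{Citation}\\ \hline
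$\Oish(fN)$ & polynomial & $\Oish(f^2)$ & -- & \cite{DK,DR}\\
$O(N)$ & $\Oish(nN+f^2m)$ & -- & -- & \cite{BDR}\\
$O(k^3N\log n)$ & $\Oish(m)$ & $\Oish(1)$ & unweighted graphs & \cite{Par22}\\
$O(N)$ & $\Oish(m)$ & $\Oish(1)$ & weighted graphs & this paper
\end{tabular}
\caption{Constructions of $f$-VFT $(2k-1)$-spanners, where $N=f^{1-1/k}n^{1+1/k}$.}
\end{table}

\subsection{Connectivity Certificates}
A \emph{$\kappa$-vertex connectivity certificate} of $G$ is a spanning subgraph that is $\kappa$-vertex connected whenever $G$ is. The optimal size $O(\kappa n)$ is attainable in linear sequential time \cite{NI}, and in polylogarithmic depth with $\Oish(\kappa m)$ work \cite{KM}. For \emph{edge} connectivity, size $O(\kappa n)$ is attainable in $\Oish(1)$ CONGEST rounds \cite{BEG}. For vertex connectivity, the algorithms of \cite{Par22} give size $\Oish(\kappa n)$.

\subsection{Our Contribution}
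Graphs are simple and undirected. As in \cite{Par22}, weights are polynomially bounded; we take them to be positive integers. Call $H\subseteq G$ an \emph{$(f,k)$-disjoint-path spanner} if, for every edge $e=uv\notin H$, it contains $f+1$ internally vertex-disjoint $u$-$v$ paths of length at most $(2k-1)w(e)$. At least one of these paths survives any $f$ faults outside $\{u,v\}$, so $H$ is an $f$-VFT $(2k-1)$-spanner.

\begin{theorem}[Optimal size, distributed]\label{thm:dist}
There is a randomized CONGEST algorithm that, given a weighted $n$-vertex graph and integers $k\ge1$ and $1\le f\le n$, computes w.h.p.\ in $\Oish(1)$ rounds an $(f,k)$-disjoint-path spanner with $O(f^{1-1/k}n^{1+1/k})$ edges. The constant in the size bound is absolute.
\end{theorem}

\begin{theorem}[Optimal size, parallel]\label{thm:par}
A spanner with the same guarantees can be computed w.h.p.\ on a CRCW PRAM with $\Oish(m)$ work and $\Oish(1)$ depth, and hence also in $\Oish(m)$ sequential time.
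\end{theorem}

These theorems strengthen the three randomized spanner theorems of \cite{Par22} and answer the question of \cite{BDR} mentioned above.

\paragraph{Discussion and Open Problems.} Our algorithms are Monte Carlo. We do not resolve the question, raised in \cite{Par22}, of a deterministic near-linear time algorithm. We have not optimized the constant in the size, which is large, or the logarithmic factors in the time. Throughout, ``optimal'' refers to the bound $O(N)$; the greedy spanners of \cite{BP,BDR} remain optimal even if the girth conjecture fails.

\subsection{Our Approach, in a Nutshell}
\paragraph{Disjointness by coloring.} We color the vertices randomly with $2f+1$ colors. Each color runs a fault-free procedure, called a \emph{trial}, that tries to replace every edge by a short path whose interior has that color. Paths from different colors are automatically disjoint. A trial uses only edges touching its color, so all trials run together with constant congestion. Finally, each edge polls $O(\log n)$ colors and joins the spanner if too many of them failed to replace it.

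\paragraph{Removing the factor $k$.} In the Baswana--Sen algorithm a vertex pays for its adjacent clusters at each of $k$ levels. When $(n/f)^{1/k}$ is large compared with $k$, we assign the edges so that a vertex pays full price only at the level where its ball grows most slowly. Otherwise even one edge per level is too expensive. There we share edges within small contracted clusters, and use random shifts at many rates whose costs form a geometric series.

\paragraph{Earlier ideas that we use.} Sampling vertices at rate $1/f$ comes from \cite{DK,BP}, and random vertex partitions were used for vertex connectivity in \cite{CGK}. Testing an edge against a few random structures appears in \cite{BDR,Par22}. Our counting follows the sampling lemmas of \cite{CS,KKT}. We also use the bunches of \cite{TZ}, the random shifts of \cite{MPX,MPVX,EN}, cluster contraction in the spirit of \cite{Pet,MPVX}, and greedy packing by a parallel MIS computation as in \cite{Par22}.

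\paragraph{Preliminaries.} In CONGEST, each edge carries $O(\log n)$ bits per round. Logarithms are binary. When edges are compared by weight, ties are broken by identifiers. An \emph{arc} $(u,v)$ is an oriented edge with tail $u$ and head $v$. The set $X[q]$ contains each element of $X$ independently with probability $q$. We may assume that there are no isolated vertices and that $2\le k\le\lceil\log n\rceil$. Set
\[
a=100+\Big\lceil \tfrac1k\log\tfrac nf\Big\rceil,\qquad \sigma=2^a,\qquad L=2f+1,\qquad p=\frac1{4L}.
\]
The target size is $O(fn\sigma)$. Note that $\sigma^k\ge 2^{100}n/f$ and $pn\ge1/12$. We repeatedly use the following consequence of independence.

\begin{observation}\label{obs:count}
Let $T=V[q]$, and let $\mathcal O$ be a family of arcs determined by $T$ and by independent randomness. Suppose that the event $g\in\mathcal O$ is never affected by whether the endpoints of $g$ belong to $T$. Then, in expectation, exactly $q^2\E|\mathcal O|$ arcs of $\mathcal O$ have both endpoints in $T$, and at most $2q\E|\mathcal O|$ have an endpoint in $T$.
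\end{observation}

\paragraph{Roadmap.} Section \ref{sec:warm} gives the reduction to trials and treats $k=2$. Sections \ref{sec:small} and \ref{sec:large} construct trials for $\sigma\ge k^5$ and for $\sigma<k^5$. Section \ref{sec:impl} implements them, and Section \ref{sec:cert} derives the certificates.

\section{Warm Up: The Meta-Algorithm and $f$-VFT $3$-Spanners}\label{sec:warm}

\begin{definition}[Trial]
A \emph{trial} draws independent samples $V[q_1],V[q_2],\dots$, called \emph{layers}, with $\sum_i q_i\le1/L$. Let $\Sall$ be their union. Possibly using further randomness, it defines a set $K$ of \emph{kept} edges and a set $U$ of \emph{uncovered} edges. Every edge $e=uv\notin U$ must have a $u$-$v$ walk in $K$ of length at most $(2k-1)w(e)$ whose vertices lie in $\Sall\cup\{u,v\}$. The trial is \emph{sparse} if $\E|K|=O(n\sigma)$ and $\E|U|=O(fn\sigma)$.
\end{definition}

The set $U$ is never listed; we only test membership in it. Given a trial, the meta-algorithm has three steps.
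\begin{enumerate}
\item Each vertex picks a uniform color in $\{1,\dots,L\}$ and a set $I$ of layer indices. A nonempty $I$ has probability $L\prod_{i\in I}q_i\prod_{i\notin I}(1-q_i)$. These probabilities sum to at most $1$, and $I=\emptyset$ otherwise. The vertex joins the layers $I$ of its own color.
\item Each color $c$ runs the trial on its layers, defining $K_c$ and $U_c$. All sets $K_c$ are added to $H$.
\item Each edge $e$ draws $\Theta(\log n)$ independent uniform colors, and joins $H$ if $e\in U_c$ for at least a third of them.
\end{enumerate}

\begin{lemma}\label{lem:meta}
W.h.p., $H$ is an $(f,k)$-disjoint-path spanner. If the trial is sparse, then $\E|H|=O(fn\sigma)$.
\end{lemma}
\begin{proof}
For each fixed color, the layers have exactly the distribution required by the trial. Condition on all trials, and let $\phi_e$ be the fraction of colors $c$ with $e\in U_c$. By Markov's inequality, Step 3 adds $e$ with probability at most $3\phi_e$. Hence $\E|H|\le L\,\E|K|+3\,\E|U|$.

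By the Chernoff bound, w.h.p.\ every edge with $\phi_e\ge1/2$ is added. An omitted edge then lies outside $U_c$ for at least $f+1$ colors. Each such color supplies a short path whose inner vertices all have that color.
\end{proof}

\paragraph{A sparse trial for $k=2$.} Take layers $S=V[p/\sigma]$ and $S'=V[p]$. Each vertex $x$ keeps its lightest edge to $S$, ending at $s(x)$ say. It puts its lighter edges in $U$, or all its edges if it has no neighbor in $S$. In expectation this puts at most $\sigma/p$ edges per vertex in $U$.

Each vertex $v$ then scans its remaining edges by increasing weight. The edge $uv$ is \emph{open} if there is no earlier edge $u'v$ with $u'\in S'$ and $s(u')=s(u)$. An open edge is kept if $u\in S'$, and goes to $U$ otherwise. An edge that is not open has the walk $u,s(u),u',v$, of length at most $3w(uv)$. The scan of $v$ keeps at most $|S|$ edges, and $\E|S|\le\sigma$. Each open edge is kept with probability $p$, so $v$ has at most $\sigma/p$ open edges in expectation. Thus the trial is sparse.

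\section{$f$-VFT $(2k-1)$-Spanners for Small Stretch}\label{sec:small}
In this section we assume $\sigma\ge k^5$.

\subsection{Description of the Trial}
There are two layers $S$ and $S'$, each of rate $p$. Let $d^b(x,s)$ be the minimum length of an $x$-$s$ path with at most $b$ edges whose vertices other than $x$ lie in $S$. In particular $d^b(x,x)=0$. The function $d^b(x,\cdot)$ does not depend on whether $x\in S$, and
\begin{equation}\label{eq:tri}
d^{b+1}(v,s)\le w(uv)+d^b(u,s)\qquad\text{for every edge $uv$ with $u\in S$.}
\end{equation}
Let $h=k-\lceil k/a\rceil$, so that $k/2\le h\le k-1$. For \emph{stages} $0\le j\le 2k$ and \emph{levels} $0\le i\le k-1$, put
\[
\gamma=\sigma^{\frac{k-h}{2h}},\qquad \lambda_j=\max\big\{1,\ \sigma^{\frac{k-1}h}\gamma^{-j}\big\},\qquad
n_{j,i}=\begin{cases}\lambda_j^i,& i\le h,\\ \lambda_j^h\,\sigma^{(i-h)/2},& i>h.\end{cases}
\]
Since $k/a\le k-h<k/a+1$, we have $\gamma\ge\sqrt2$ and $\lambda_0\le4\sigma$. Hence $\sum_j\lambda_j=O(\sigma)$. Also $\lambda_{2k}=1$.

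Let $\ell_i=k$ for $0<i<h$, and $\ell_i=1$ otherwise. Let $q_{j,i}=\min\{1,\ell_i/n_{j,i}\}$ and $b_{j,i}=(2k-j)k+i$.

\paragraph{Step 1: Nearest centers.} Draw independent sets $A_{j,i}=V[q_{j,i}]$; these are not layers. Let $P_{j,i}(x)$ consist of the $\ell_i$ members of $A_{j,i}$ nearest to $x$ under $d^{b_{j,i}}$, with ties broken by identifiers. Let $D_{j,i}(x)$ be the largest of their distances, or $\infty$ if fewer than $\ell_i$ members are reachable. Thus $D_{j,0}(x)=D_{2k,h}(x)=0$. Define
\[
\Delta_j(x)=\max_{1\le i\le h}D_{j,i}(x),\qquad \tau_j(x)=\max_{1\le i\le h}D_{j,i}(x)/i,
\]
and let $\iota_j(x)$ be the least index attaining $\tau_j(x)$. Set $D_{0,k}(x)=\infty$, and $D_{j,k}(x)=\Delta_{j-1}(x)$ for $j\ge1$.

For all $j,i$ and all $b\le b_{j,i}$, vertex $x$ keeps the first edge of a shortest path to each of its $\ell_i$ nearest members of $A_{j,i}$ under $d^b$. This is $O(k^5)=O(\sigma)$ edges per vertex. If such a path to $s$ starts with $xy$, then by \eqref{eq:tri}, $s$ is among the $\ell_i$ members nearest to $y$ under $d^{b-1}$. By induction on $b$, the kept edges contain a walk within $S\cup\{x\}$, of length at most $D_{j,i}(x)$, from $x$ to each member of $P_{j,i}(x)$.

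\paragraph{Step 2: Assigning the edges.} Consider an edge of weight $w$. Let $j$ be the least stage in which both endpoints have $\Delta_j\le kw$, or $j=2k$ if there is none. Then some endpoint has $D_{j,k}>kw$. We name the endpoints $u,v$ and assign the edge to a triple $(v,j,i)$ as follows, breaking ties by identifiers.
\begin{description}
\item[Case A:] both endpoints have $D_{j,h}\le hw$. Let $i\ge h$ be least such that some endpoint $v$ has $D_{j,i+1}(v)>(i+1)w$. Then $i\le k-1$ and $D_{j,i}(u)\le iw$.
\item[Case B:] otherwise. Then $j<2k$. Let $v$ be the endpoint with the larger $\tau_j$, and put $\tau=\tau_j(v)$ and $i=\iota_j(v)-1<h$. Then
\begin{equation}\label{eq:caseB}
w<\tau,\qquad D_{j,i}(u)\le i\tau,\qquad (i+1)\tau=D_{j,i+1}(v)\le kw.
\end{equation}
\end{description}
In both cases $|P_{j,i}(u)|=\ell_i$ and
\begin{equation}\label{eq:fit}
w(uv)+D_{j,i}(u)<D_{j,i+1}(v).
\end{equation}

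\paragraph{Step 3: Packing.} The edges assigned to $(v,j,i)$ are scanned by increasing weight if $i\ge h$, and in uniformly random order if $i<h$. The edge $uv$ is \emph{open} if $P_{j,i}(u)$ is disjoint from $P_{j,i}(u')$ for every edge $u'v$ selected earlier in this scan. It is \emph{selected} if it is open and $u\in S'$. Selected edges are kept, and the other open edges form $U$.

\subsection{Size Analysis}
Define the \emph{bunch}
\[
B_{j,i}(v)=\{s\in A_{j,i}: d^{b_{j,i}+1}(v,s)<D_{j,i+1}(v)\}.
\]
Call $(j,i)$ \emph{active} for $v$ if $i\ge h$ or $i=\iota_j(v)-1$. Edges are assigned only to active pairs. Let $\Phi(v)$ be the sum of $|B_{j,i}(v)|/\ell_i$ over the active pairs.

\begin{claim}\label{cl:phi}
$\E\Phi(v)=O(\sigma)$.
\end{claim}
\begin{proof}
Fix $S$ and list the reachable vertices by $d^{b_{j,i}}(v,\cdot)$. The expected number that precede the $\ell_i$-th member of $A_{j,i}$ is at most $\ell_i/q_{j,i}\le n_{j,i}+k$. The sets $A_{j,i}$ are independent, so for $i\le k-2$,
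\begin{equation}\label{eq:bunch}
\E|B_{j,i}(v)|/\ell_i\le (n_{j,i+1}+k)/n_{j,i}.
\end{equation}
For $h\le i\le k-2$ this is at most $\sqrt\sigma+k$.

Next let $i=k-1$. For $j=0$ we have $\E|B_{0,k-1}(v)|\le(pn+1)/\sigma^{k-1}\le\sigma$. For $j\ge1$ we have $b_{j,k-1}+1=b_{j-1,0}$. So each member $s$ of the bunch satisfies $d^{b_{j-1,i'}}(v,s)<D_{j-1,i'}(v)$ for some $1\le i'\le h$. Since $\lambda_{j-1}^h\le\gamma^h\lambda_j^h=\sqrt\sigma\,n_{j,k-1}$, this gives $\E|B_{j,k-1}(v)|\le k(\sqrt\sigma+k)$. Altogether, the levels $i\ge h$ contribute $O(\sigma+k^2\sqrt\sigma+k^3)=O(\sigma)$.

It remains to show that $\E\max_{i<h}Y_i=O(\lambda_j+k)$ for each stage $j$, where $Y_i=|B_{j,i}(v)|/\ell_i$. For $i=0$ and $i=h-1$ use \eqref{eq:bunch}. For $0<i<h-1$, extend the list for $d^{b_{j,i+1}}$ by infinitely many dummy vertices, sampled in the same way, and cut it after each of the first $k$ members of $A_{j,i+1}$. The numbers of members of $A_{j,i}$ in these $k$ pieces are independent, and their sum is at least $kY_i$. Each piece has geometric length, so each number has mean $q_{j,i}/q_{j,i+1}\le\lambda_j$ and second moment at most $3\lambda_j^2$. Thus $\E\max\{Y_i-\lambda_j,0\}^2\le3\lambda_j^2/k$. Summing over $i$ and taking a square root gives $\E\max_{0<i<h-1}Y_i\le(1+\sqrt3)\lambda_j$.
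\end{proof}

If $u\notin S$, the set $P_{j,i}(u)$ need not lie in the bunch of $v$. Call an edge $uv$ assigned to $(v,j,i)$ \emph{exceptional at $v$} if more than half of $P_{j,i}(u)$ lies outside $B_{j,i}(v)$.

\begin{claim}\label{cl:exc}
The expected number of edges exceptional at $v$ is $O(\sigma/p)$.
\end{claim}
\begin{proof}
By \eqref{eq:tri} and \eqref{eq:fit}, an exceptional edge has $u\notin S$. Call $u\in S$ \emph{pivotal} if $uv$ is exceptional at $v$ when $S$ is replaced by $S\setminus\{u\}$. The probability that $u$ is pivotal is $p/(1-p)$ times the probability that $uv$ is exceptional at $v$. So it suffices to show that at most $O(k^5)+2\Phi(v)$ vertices are pivotal.

Fix a shortest path from $v$ to each member of each $P_{j,i}(v)$, and disregard the $O(k^5)$ vertices on these paths. Let $u$ be any other pivotal vertex. Removing $u$ from $S$ changes no $D_{j,i}(v)$, no $P_{j,i}(u)$ and no $D_{j,i}(u)$. Hence the triple $(v,j,i)$ to which $uv$ is assigned under $S\setminus\{u\}$ is active and satisfies \eqref{eq:fit} under $S$ as well. In particular $P_{j,i}(u)\subseteq B_{j,i}(v)$. Let $u$ \emph{claim} the more than $\ell_i/2$ members of $P_{j,i}(u)$ that leave this bunch when $u$ is removed.

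Suppose that $u\ne u'$ claim the same $s$ for the same pair $(j,i)$, with $d^{b_{j,i}}(u',s)\le d^{b_{j,i}}(u,s)$. Weights are positive, so a shortest path from $u'$ to $s$ avoids $u$. By \eqref{eq:tri} and \eqref{eq:fit} for $u'$, the vertex $s$ stays in the bunch when $u$ is removed, a contradiction. So each active pair accounts for at most $2|B_{j,i}(v)|/\ell_i$ of these pivotal vertices.
\end{proof}

\begin{lemma}\label{lem:size1}
$\E|K|=O(n\sigma)$ and $\E|U|=O(fn\sigma)$.
\end{lemma}
\begin{proof}
The sets $P_{j,i}(u)$ selected in one scan are disjoint. So $v$ selects at most $2\Phi(v)$ edges that are not exceptional. Being exceptional is independent of $S'$, so by Claim \ref{cl:exc}, $v$ selects $O(\sigma)$ exceptional edges in expectation. Finally, whether $uv$ is open does not depend on whether $u\in S'$. The expected number of open edges is therefore $1/p$ times that of selected edges.
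\end{proof}

\subsection{The Stretch Argument}
\begin{lemma}\label{lem:str1}
Every edge $uv\notin U$ has a $u$-$v$ walk in $K$, within $S\cup S'\cup\{u,v\}$, of length at most $(2k-1)w(uv)$.
\end{lemma}
\begin{proof}
Let the edge have weight $w$ and be assigned to $(v,j,i)$. If it is not selected, there are an earlier selected edge $u'v$ and a vertex $s\in P_{j,i}(u)\cap P_{j,i}(u')$. The walk from $u$ via $s$ and $u'$ to $v$ has length at most $D_{j,i}(u)+D_{j,i}(u')+w(u'v)$. In Case A, $w(u'v)\le w$, so this is at most $(2i+1)w\le(2k-1)w$. In Case B both edges have the same $\tau$, and \eqref{eq:caseB} bounds the length by $(2i+1)\tau\le2kw-\tau<(2k-1)w$.
\end{proof}

\section{$f$-VFT $(2k-1)$-Spanners for Large Stretch}\label{sec:large}
Now assume $\sigma<k^5$. Then $\sigma=\Oish(1)$ and $k>2^{a/5}\ge100a$. Put $\eps=1/a$. The \emph{scale} of an edge $e$ is the power $W$ of $a$ with $W\le w(e)<aW$. Fix $R=O(\log\log n)$ such that there are at most $2^{R-1}$ scales. The layers are
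\[
S_0=V[p/\sqrt\sigma],\qquad S_r=V[p_r]\ \text{ with }p_r=p/r^2\quad(1\le r<R),\qquad S_*=V[p].
\]
Their rates sum to at most $4p=1/L$.

\subsection{Description of the Trial}
\paragraph{Step 1: Contraction.} This step does not use $S_*$. Let $Z_1=S_0$ and $Z_{r+1}=Z_r[1/2]$. At each level $1\le r\le R$ some edges are \emph{live}. We maintain the following invariant.
\begin{quote}
Each endpoint $x$ of a live edge has a label $\beta_r(x)\in Z_r$ and a walk $Q_r(x)$ to it. The walk consists of at most $(3^r-1)/2$ kept edges, none heavier than any live edge at $x$. Its vertices lie in $\Sall\cup\{x\}$.
\end{quote}
At level $1$, a vertex of $Z_1$ is its own label. Any other vertex $x$ keeps its lightest edge to $Z_1$, uses it as $Q_1(x)$, and puts its lighter edges in $U$. If it has no such edge, it puts all its edges in $U$. The edges not put in $U$ are live. We call $Q_1(x)$ a \emph{link} of level $0$.

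Phase $r$, for $1\le r<R$, considers both orientations of the edges live at level $r$. An arc $g=(x,y)$ \emph{goes from} $\beta_r(x)$ \emph{to} $\beta_r(y)$. Its \emph{link}, of level $r$, is the reverse of $Q_r(x)$, followed by $g$ and then $Q_r(y)$. The link has at most $3^r$ edges, none heavier than $g$.
\begin{itemize}
\item An arc $(x,y)$ from $X\notin Z_{r+1}$ to $Y\ne X$ is \emph{open} if no lighter arc with both endpoints in $S_r\cup\{x,y\}$ goes from $X$ to $\{Y\}\cup Z_{r+1}$. Open arcs with an endpoint in $S_r$ are kept. The other open arcs go to $U$.
\item A vertex whose label is in $Z_{r+1}$ retains its label and walk. Any other labeled vertex $x$ chooses as its \emph{exit} the lightest arc from $\beta_r(x)$ to $Z_{r+1}$ with both endpoints in $S_r\cup\{x\}$. It appends the link of this arc to its walk, and its live edges lighter than the exit \emph{die}. If there is no exit, all its live edges die and it gets no further label.
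\end{itemize}
An exit is open and has its head in $S_r$. So it is kept, and the invariant is preserved.

Suppose that $e=xy$ dies in phase $r$ because of $x$, and that $\beta_r(x)\ne\beta_r(y)$. Let $g$ be the lightest arc from $\beta_r(x)$ to $\beta_r(y)$ with both endpoints in $S_r\cup\{x,y\}$. Then $g$ is open. Indeed, an arc violating this cannot go to $\beta_r(y)$, by the choice of $g$. It would therefore avoid $y$ and give $x$ an exit lighter than $e$. If $g=e$, then $e\in K\cup U$. Otherwise $g$ has an endpoint in $S_r$ and is kept, and we call its link the \emph{middle link} of $e$. If $\beta_r(x)=\beta_r(y)$, the middle link is trivial. An edge live at level $R$ gets a formal middle link of level $R$ and infinite length.

\paragraph{Step 2: Anchors.} Let $K_0$ be the set of edges kept so far. Consider $e=xy\notin K_0\cup U$ of scale $W$, last live at level $\rho$. Its \emph{route} is $Q_\rho(x)$, then the middle link, then the reverse of $Q_\rho(y)$. The route contains at most two links of each level. A link of level $r$ on it is \emph{long} if its length exceeds $2^{-r-2}\eps W$. The other links have total length at most $\eps W$.

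Call $e$ \emph{pending} if its route has a long link of level at least $1$. For a pending edge, the \emph{anchor} of an endpoint $x$ is the vertex at which the first long link begins, when the route is traversed from $x$. The anchor is \emph{private} if that link is $Q_1(x)$, in which case the anchor is $x\notin S_0$. Otherwise it is \emph{shared}. A shared anchor is a label of $x$ or of $y$ at some level, and is an end of a long link of level at least $1$.

The part of the route from $x$ to its anchor is the \emph{anchor walk}. It has length at most $\eps W$ and at most $3^R$ edges. Its edges lie in $K_0$ and its vertices in $\Sall\cup\{x,y\}$.

\paragraph{Step 3: Shifted clusterings.} Each scale $W$ is now treated separately. For a pending edge of scale $W$, let $\hw(e)$ be $w(e)$ rounded up to the form $W(1+\eps)^t$. There are at most $a^2$ such rounded weights. For $e\in K_0$ let $\hw(e)=\max\{w(e),\eps W/3^R\}$.

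For $0\le j\le a^2$ let $\theta_j=(a+7)(1+\eps)^{-j}/W$. A pending edge of scale $W$ is \emph{$j$-admissible} if $\theta_j\hw(e)\le a+7$. The digraph $G_j$, with lengths $\hw$, contains the arc $(x,y)$ if either $xy\in K_0$ and $x\in\Sall$, or $xy$ is $j$-admissible and $x\in S_*$.

Let $\Lambda=ka$, so $2^\Lambda=\sigma^k$. Each vertex $s$ independently draws $\xi_s\in\{0,\dots,\Lambda\}$ with $\Pr[\xi_s\ge i]=2^{-i}$. The \emph{offer} of $s$ to $x$ is $\xi_s-\theta_j\dist_{G_j}(s,x)$. Let the \emph{value} $\mu_j(x)\ge0$ be the largest offer to $x$. Let the \emph{center} $c_j(x)$ be the vertex of least identifier making that offer, and let $\rad_j(x)=\dist_{G_j}(c_j(x),x)$. The value $\mu_j(x)$ is nondecreasing in $j$. If $c_j(x)\ne x$, fix the last arc of a shortest path from $c_j(x)$ as the \emph{parent arc} of $x$. Its tail has the same center and a larger value.

Order the vertices by decreasing $\mu_j$, breaking ties by identifiers. The \emph{$j$-arc} of a $j$-admissible edge $e$ is its orientation $(u,v)$ from the earlier endpoint. Write $\mu_j(e)=\mu_j(u)$ and $\rad_j(e)=\rad_j(u)$. The arc is called private or shared according to the anchor of $v$ for $e$. Its \emph{key} consists of $\hw(e)$, $c_j(u)$ and this anchor.

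Order the $j$-arcs by their tails, breaking ties by the identifiers of the heads. The \emph{leader} of $(u,v)$ is the first $j$-arc with the same key whose endpoints both lie in $S_*\cup\{u,v\}$. A $j$-arc is \emph{open} if it is its own leader. Every leader is open. A leader different from $(u,v)$ has an endpoint in $S_*$, and in the private case its tail is in $S_*$.

\paragraph{Step 4: Defining $K$ and $U$.} For $j\le a^2-2$ and a rounded weight $\hw$, the pair $(j,\hw)$ is \emph{useful} for $v$ if $\theta_j\hw\le a/2+1$, or if
\begin{equation}\label{eq:useful}
\mu_{j+2}(v)-\mu_{j+1}(v)\ge k/4\qquad\text{and}\qquad\theta_j\hw\le a+7-\mu_{j+1}(v)/k .
\end{equation}
For every $j$ we keep:
\begin{description}
\item[(K1)] the shared open $j$-arcs that have an endpoint in $S_*$;
\item[(K2)] the private $j$-arcs that are parent arcs;
\item[(K3)] the private open $j$-arcs $(u,v)$ such that $u\in S_*$ and $(j,\hw(uv))$ is useful for $v$.
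\end{description}
Let $k'=(1-5\eps)k$, and note that $(1+\eps)\Lambda/k'=a(a+1)/(a-5)\le a+7$. For a pending edge $e$, let $j(e)$ be the largest $j$ with
\[
a/2\le\theta_j\hw(e)\le a+7\qquad\text{and}\qquad\rad_j(e)\le k'\hw(e).
\]
The first $j$ for which $e$ is admissible qualifies, because there $\theta_j\hw(e)\ge\Lambda/k'$ and $\theta_j\rad_j(e)\le\Lambda$. Also $j(e)\le a^2-2$, since $\hw(e)\le2aW$.

We put $e$ in $U$ if its $j(e)$-arc is open, or if this arc is private and $(j(e),\hw(e))$ is not useful for its head.

\subsection{Size Analysis and Auxiliary Claims}
Let $\mathcal A$ be the set of pairs $(X,W)$ such that $X$ is a shared anchor for a pending edge of scale $W$ with both endpoints in $S_*$.

\begin{claim}\label{cl:contract}
In expectation, Step 1 keeps $O(n)$ edges and puts $O(fn\sqrt\sigma)$ edges in $U$. Each vertex is a private anchor in $O(1)$ scales, and $\E|\mathcal A|=O(pn/\sqrt\sigma)$.
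\end{claim}
\begin{proof}
Level $1$ keeps at most $n$ edges, and in expectation puts at most $n\sqrt\sigma/p$ edges in $U$. For phase $r$, fix the state at level $r$, the layer $S_r$, and a label $X$. List the labels $Y\neq X$ by the lightest arc from $X$ to $Y$ with both endpoints in $S_r$. The open arcs from $X$ with both endpoints in $S_r$ correspond to the prefix of this list that ends at the first label in $Z_{r+1}$. Their expected number is at most $2$. By Observation \ref{obs:count}, phase $r$ has at most $2\E|Z_r|/p_r^2$ open arcs and keeps at most $4\E|Z_r|/p_r$, in expectation. Since $\E|Z_r|=2^{1-r}pn/\sqrt\sigma$, the first statement follows.

If $x$ is a private anchor in scale $W$, then $\eps W/4<w(Q_1(x))<aW$. This holds for $O(1)$ scales.

The pairs of $\mathcal A$ with $X\in Z_R$ number at most $2^{R-1}\E|Z_R|=pn/\sqrt\sigma$ in expectation. In any other pair, $X$ is an end of the long link of an open arc $g$ of some phase $r$. This arc is an exit or defines a middle link. So it has one endpoint in $S_r$ and the other in $S_r\cup S_*$, and it is no heavier than the pending edge. Openness of $g$ is independent of the membership of its endpoints in both layers. The expected number of such arcs is thus at most $4pp_r\cdot2\E|Z_r|/p_r^2=8r^2\E|Z_r|$. Each serves $O(r)$ scales, because $w(g)<aW$ and $3^rw(g)>2^{-r-2}\eps W$. Finally, $\sum_r r^3\E|Z_r|=O(pn/\sqrt\sigma)$.
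\end{proof}

\begin{claim}\label{cl:inv}
Let $e$ be $j$-admissible. Changing the membership of its endpoints in $S_*$ does not affect $\mu_j(e)$, the set of vertices of value at least $\mu_j(e)$, or their values and centers. Consequently it does not affect $j(e)$, the $j$-arcs up to and including that of $e$, their order and keys, or whether the $j$-arc of $e$ is open.
\end{claim}
\begin{proof}
Only arcs of $G_j$ leaving the two endpoints can change. Delete all of them, and let $M$ be the larger of the resulting values of the two endpoints. A path that uses a deleted arc first reaches an endpoint, and so yields an offer below $M$. Hence all offers of at least $M$ are the same for the four possible memberships. The pending edges and their anchors do not depend on $S_*$.
\end{proof}

\begin{claim}\label{cl:useful}
Let $v$ be an endpoint of a pending edge $e$, and put $j=j(e)$ and $y_i=\theta_i\hw(e)$. If $\mu_{j+2}(v)\ge\mu_{j+2}(e)-y_{j+2}$, then $(j,\hw(e))$ is useful for $v$. The hypothesis holds whenever the other endpoint is in $S_*$.
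\end{claim}
\begin{proof}
Assume $y_j>a/2+1$. Then $y_{j+1}\ge a/2$, so $\rad_{j+1}(e)>k'\hw(e)$ by the maximality of $j$. Therefore $\mu_{j+1}(v)\le\mu_{j+1}(e)\le\Lambda-k'y_{j+1}$, which gives
\[
y_j\le(1+\eps)\big(\Lambda-\mu_{j+1}(v)\big)/k'\le a+7-\mu_{j+1}(v)/k .
\]
The path attaining $\mu_{j+1}(e)$ also lies in $G_{j+2}$. Hence
\[
\mu_{j+2}(e)\ge\mu_{j+1}(e)+(y_{j+1}-y_{j+2})k'\ge\mu_{j+1}(v)+k/3 .
\]
As $y_{j+2}\le a+7\le k/12$, we obtain \eqref{eq:useful}. If the other endpoint is in $S_*$, its arc to $v$ lies in $G_{j+2}$, which gives the hypothesis.
\end{proof}

Let $N_j(x,\delta)$ be the number of vertices whose offer to $x$ in $G_j$ is at least $\mu_j(x)-\delta$. Part (i) below is the usual property of random shifts \cite{MPVX,EN}. Part (ii) shows that all useful pairs together cost no more than a single clustering.

\begin{lemma}[Key Lemma]\label{lem:key}
Fix the layers, the outcome of Step 1, a scale and a vertex $x$. Suppose $|\Sall|<2^\Lambda$. Then, over the choice of the shifts:
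\begin{enumerate}
\item[(i)] $\E N_j(x,\delta)\le2^{\delta+2}$ for all $j$ and all $\delta\ge0$;
\item[(ii)] the sum of $N_j(x,\theta_j\hw)$ over the pairs $(j,\hw)$ useful for $x$ has expectation $O(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only vertices of $\Sall\cup\{x\}$ can reach $x$. Let $M$ be one plus the number of them with $\xi_s=\Lambda$, so $\E M\le2$. Put $t=\lfloor\delta\rfloor+1$. To \emph{boost} $s$ is to replace $\xi_s$ by $\min\{\xi_s+t,\Lambda\}$. Any event is at most $2^t$ times as likely for the boosted shifts as for the original ones. If $s$ is counted by $N_j(x,\delta)$, then after boosting it either $s=c_j(x)$ or $\xi_s=\Lambda$. Summing over $s$ gives $\E N_j(x,\delta)\le2^t\E M$, which proves (i).

By (i), the pairs with $\theta_j\hw\le a/2+1$ contribute $O(a^4\sqrt\sigma)=O(\sigma)$ to (ii). Consider a pair with $y=\theta_j\hw\in(a/2+1,a+7]$, and take $\delta=y$. Boosting raises each $\mu_i(x)$ by an amount between $0$ and $t\le k/20$. So if \eqref{eq:useful} held before boosting, then afterwards
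\begin{equation}\label{eq:weak}
\mu_{j+2}(x)-\mu_{j+1}(x)\ge k/5\qquad\text{and}\qquad y\le a+8-\mu_{j+1}(x)/k .
\end{equation}
By the argument for (i), the pair contributes at most $2^{y+1}\E[M\cdot\mathbf 1_{\eqref{eq:weak}}]$.

It remains to show that for every outcome, the sum of $2^y$ over these pairs satisfying \eqref{eq:weak} is $O(\sigma)$. Let $j_0<j_1<\cdots$ be the indices satisfying the first inequality. Values are nonnegative and nondecreasing, so $\mu_{j_i+1}(x)\ge ik/5$. A pair with $j=j_i$ thus has $y\le a+8-i/5$. For fixed $j$, the possible $y>a/2$ are at least $1/2$ apart. The sum is therefore $O(\sum_i2^{a-i/5})=O(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:size2}
$\E|K|=O(n\sigma)$ and $\E|U|=O(fn\sigma)$.
\end{lemma}
\begin{proof}
Step 1 is covered by Claim \ref{cl:contract}. Below, arcs are counted over all scales and all $j$. Call an arc \emph{inner} if both its endpoints are in $S_*$.

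We first dispose of the event $|\Sall|\ge2^\Lambda$. Since $6\E|\Sall|\le2^\Lambda$, the Chernoff bound gives $\Pr[|\Sall|\ge z]\le2^{-z}$ for $z\ge2^\Lambda$. There are always $O(a^2|\Sall|^2)$ inner arcs, and (K3) keeps at most $n|\Sall|$ edges. So this event adds only $O(a^2)=O(pn\sigma)$ and $O(n)$ to the respective expectations. Outside it we may use Lemma \ref{lem:key}.

\emph{Shared arcs.} Inner open $j$-arcs have distinct keys. Let $(u,v)$ be one, with shared anchor $X$. The anchor walk of $v$ lies in $\Sall$, so $G_j$ contains it in both directions. Its $\hw$-length is at most $2\eps W$, and $2\eps W\theta_j\le5/2$. Hence $\mu_j(u)\ge\mu_j(v)\ge\mu_j(X)-5/2$, and the offer of $c_j(u)$ to $X$ is at least $\mu_j(u)-(a+7)-5/2$. So $c_j(u)$ is counted by $N_j(X,a+12)$. By Lemma \ref{lem:key}(i), the expected number of inner shared open arcs is $O(a^4\sigma\,\E|\mathcal A|+a^2)=O(pn\sigma)$. Claim \ref{cl:inv} allows us to apply Observation \ref{obs:count}. In expectation there are $O(n\sigma/p)$ shared open arcs, and (K1) keeps $O(n\sigma)$ of them.

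\emph{Kept private arcs.} Each vertex $v$ is a private anchor in $O(1)$ scales, so (K2) keeps $O(a^2n)$ edges. For a fixed pair $(j,\hw)$, the arcs into $v$ kept by (K3) have tails with distinct centers, all counted by $N_j(v,\theta_j\hw)$. By Lemma \ref{lem:key}(ii), (K3) keeps $O(n\sigma)$ edges in expectation, and $O(pn\sigma)$ of its arcs are inner.

\emph{Edges whose $j(e)$-arc is private and open.} If such an arc is inner, it is kept by (K3), by Claim \ref{cl:useful}. By Claim \ref{cl:inv} and Observation \ref{obs:count}, the expected number of these edges is $O(n\sigma/p)$.

\emph{The remaining edges of $U$.} Call a private $j$-arc \emph{leading} if no earlier $j$-arc with the same head and rounded weight has its tail in $S_*$. At most one inner arc is leading for each head, scale, index $j$ and rounded weight. By Claim \ref{cl:inv} and Observation \ref{obs:count}, there are $O(a^4n/p)$ leading arcs in expectation. Now suppose that $v$ is a private anchor for $e=uv$ and that $(j(e),\hw(e))$ is not useful for $v$. For $j=j(e)+2$, Claim \ref{cl:useful} gives $\mu_j(v)<\mu_j(u)-\theta_j\hw(e)$. So $(u,v)$ is a leading $j$-arc: an earlier arc of the same rounded weight from $S_*$ would give $v$ a larger value.
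\end{proof}

\subsection{The Stretch Argument}
\begin{claim}\label{cl:walk}
For each scale, index $j$ and vertex $x$, there is a walk in $K$ from $x$ to $c_j(x)$, within $\Sall\cup\{x\}$, of length at most $(1+2\eps)\rad_j(x)$.
\end{claim}
\begin{proof}
We use induction on the vertex order. Assume $x\ne c_j(x)$, and let $(y,x)$ be the parent arc, so $\rad_j(x)=\rad_j(y)+\hw(yx)$. If the arc belongs to $K_0$ or is private, it is kept, and we continue with the walk of $y$.

Otherwise let $(y',x')$ be its leader. Both its endpoints lie in $S_*\cup\{x\}$, and $y'$ is no later than $y$. So $y'\in S_*$, and the leader is kept by (K1). Since $y'$ has the same center as $y$, we have $\rad_j(y')\le\rad_j(y)$. Go from $x$ to $x'$ along the two anchor walks, then to $y'$, and continue with the walk of $y'$. The length is at most $2\eps W+\hw(yx)+(1+2\eps)\rad_j(y)\le(1+2\eps)\rad_j(x)$.
\end{proof}

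\begin{lemma}\label{lem:str2}
Every edge $e=uv\notin U$ has a $u$-$v$ walk in $K$, within $\Sall\cup\{u,v\}$, of length at most $(2k-1)w(e)$.
\end{lemma}
\begin{proof}
Assume $e\notin K$. If $e$ is not pending, only its two level-$0$ links can be long. Its route then has length at most $2w(e)+\eps W\le3w(e)$.

Otherwise let $(u,v)$ be its $j(e)$-arc. This arc is not open, and its leader $(u',v')$ is kept by (K1) or (K3). The vertices $u$ and $u'$ have the same center, and both have radius at most $k'\hw(e)$. Go from $u$ through this center to $u'$ by Claim \ref{cl:walk}, then to $v'$, and then to $v$ along the two anchor walks. The length is at most
\[
(1+2\eps)(2k'+1)(1+\eps)\,w(e)\le(2k-4\eps k+2)\,w(e)\le(2k-1)\,w(e).\qedhere
\]
\end{proof}

\section{Implementation Details and Running Time Analysis}\label{sec:impl}
Lemmas \ref{lem:size1}, \ref{lem:str1}, \ref{lem:size2} and \ref{lem:str2} give a sparse trial for all $n$, $f$ and $k$. All numbers that occur in the trials have $\Oish(1)$ bits.

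\subsection{The Distributed Setting}
\begin{lemma}\label{lem:local}
In both trials, $K$ can be computed w.h.p.\ in $\Oish(1)$ CONGEST rounds, using only edges with an endpoint in $\Sall$. Afterwards, the endpoints of any edge can decide whether it is in $U$ by exchanging $\Oish(1)$ bits.
\end{lemma}
\begin{proof}
\emph{Small stretch.} Step 1 is a Bellman--Ford computation of $O(k^2)$ iterations, in which the vertices of $S$ send lists of $\mathrm{poly}(k)$ nearest centers. The assignment of an edge depends only on the lists of its endpoints. To find its selected edges, $v$ needs only the lists of its neighbors in $S'$. To test another edge $uv$, it compares $P_{j,i}(u)$ with the selected sets. The random orders come from random edge priorities, which all colors may share.

\emph{Large stretch: aggregation.} A \emph{cluster} of level $r$ consists of the vertices with a given level-$r$ label. We need to merge $\Oish(1)$-size lists over each cluster and return the result to its members. Level-$1$ clusters are stars. For level $r+1$, note that a vertex that changes its label either is the tail of its own exit, or uses the one exit of its cluster that has both endpoints in $S_r$. Each dissolving cluster merges the lists of the vertices of the latter kind. All lists then cross their exits, are merged in the surviving clusters, and return the same way. This takes three aggregations of level $r$ and two exchanges. So every level needs $O(3^R)=\Oish(1)$ exchanges.

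\emph{Steps 1 and 2.} In phase $r$, each dissolving cluster computes the \emph{table} of its open arcs with both endpoints in $S_r$, together with the lengths of their links. By the proof of Claim \ref{cl:contract}, w.h.p.\ it suffices to retain the lightest such arcs to the first $O(\log n)$ distinct labels. Consider any edge $xy$. Any other arc with both endpoints in $S_r\cup\{x,y\}$ either lies within $S_r$, or joins $x$ or $y$ to $S_r$. So the table and the edges from $x$ and $y$ to $S_r$ determine the exits of $x$ and $y$, the openness of $(x,y)$, and the length of the middle link of $xy$. Hence the endpoints of any edge can find its status and its anchors.

\emph{Steps 3 and 4.} A path that yields a nonnegative offer has at most $\Lambda3^R/(\eps W\theta_j)=\Oish(1)$ arcs. So Bellman--Ford computes all values, centers and parent arcs in $\Oish(1)$ rounds. The table of a shared anchor $X$ holds, for each scale, index $j$ and key with anchor $X$, the first $j$-arc with both endpoints in $S_*$. A vertex retains the label $X$ up to the last level $r$ with $X\in Z_r$. So the table can be aggregated in the cluster of that level, and it is then known to an endpoint of every edge anchored at $X$. A $j$-arc $(u,v)$ is open unless an earlier arc with its key is in the table or joins $u$ or $v$ to $S_*$. Thus the endpoints can evaluate all the rules of Step 4.

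It remains to show that these tables are small. By the proof of Lemma \ref{lem:size2}, it suffices that $N_j(X,a+12)=O(\sigma\log n)$ w.h.p. Fix the layers and Step 1; w.h.p.\ $|\Sall|=O(2^\Lambda\log n)$. Let $\nu(z)$ be the expected number of offers to $X$ that are at least $z$. Let $z$ be the largest integer with $\nu(z)\ge C\log n$, for a large constant $C$. (If there is none, only $O(\log n)$ vertices reach $X$.) Then w.h.p.\ $\mu_j(X)\ge z$. Moreover
\[
\nu(z-a-12)\le2^{a+13}\big(\nu(z+1)+|\Sall|2^{-\Lambda}\big)=O(\sigma\log n).
\]
The offers are independent, so the Chernoff bound completes the proof.
\end{proof}

To pass from expected size to a high probability bound, we use a result of \cite[Theorem 1.7 and Corollary 1.8]{REGH}. In $\Oish(1)$ CONGEST rounds one can deterministically find disjoint vertex sets that together contain at least half of the vertices, are at pairwise hop distance at least $3$, and induce subgraphs of hop diameter $\Oish(1)$.

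\begin{proof}[Proof of Theorem \ref{thm:dist}]
By Lemma \ref{lem:local}, an edge carries messages only for the trials of the colors of its two endpoints, and for its own $O(\log n)$ tests. So the meta-algorithm takes $\Oish(1)$ rounds.

Apply the cited result $O(\log n)$ times, each time to the graph induced by the vertices not yet taken. For each set $C$ found, let $G_C$ consist of the edges of the current graph that touch $C$, and let $n_C$ be its number of vertices. These graphs partition $E$ and have hop diameter $\Oish(1)$. Those from one iteration are vertex-disjoint, so $\sum_Cn_C\le2n$.

If $n_C\le f$, keep all of $G_C$. Otherwise run the meta-algorithm on $G_C$ independently $\Theta(\log n)$ times and keep the smallest output. Here $\sigma$ is defined from $n_C$, while all error probabilities refer to $n$. By Lemma \ref{lem:meta} and Markov's inequality, w.h.p.\ all runs are correct and the smallest has $O(fn_C(n/f)^{1/k})$ edges. The union over $C$ is the required spanner.
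\end{proof}

\subsection{The Parallel Setting}
We use a theorem of Blelloch, Fineman and Shun \cite{BFS}. Order the nodes of a graph with at most $n$ nodes uniformly at random. Repeatedly select all nodes with no earlier remaining neighbor, and delete them and their neighbors. This process computes the greedy maximal independent set for that order, and w.h.p.\ ends within $O(\log^2n)$ iterations.

\begin{proof}[Proof of Theorem \ref{thm:par}]
If $m\le fn$, output $G$. Otherwise let $m_c$ be the number of edges touching color $c$. We simulate Lemma \ref{lem:local} for color $c$ with $\Oish(n+m_c)$ work and $\Oish(1)$ depth. Apart from the scans of Section \ref{sec:small}, each local computation takes minima, removes duplicates or truncates lists, and is done by sorting.

A scan with $i\ge h$ selects, for each center, the lightest edge with $u\in S'$. This is again sorting. A scan with $i<h$ computes the random-order greedy independent set in the intersection graph of the sets $P_{j,i}(u)$ with $u\in S'$. As in \cite{Par22}, this graph need not be built. In each iteration we find by sorting the earliest remaining set that contains each center. We select the sets that are earliest for all their elements, and delete the sets meeting them. The sets have at most $k$ elements, so an iteration has near-linear work and $\Oish(1)$ depth.

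The total work is $\Oish(Ln+\sum_cm_c)=\Oish(m)$. A test of $e\in U_c$ takes $\Oish(1)$ binary searches in the sorted lists of the endpoints, so polling also takes $\Oish(m)$ work and $\Oish(1)$ depth. Run the meta-algorithm $\Theta(\log n)$ times and return the smallest output. The theorem follows from Lemma \ref{lem:meta} and Markov's inequality.
\end{proof}

\section{Sparse Vertex Connectivity Certificates}\label{sec:cert}
As observed in \cite{Par19,Par22}, fault-tolerant spanners are connectivity certificates. Our size bound has no factor depending on $k$, so it gives certificates of optimal size.

\begin{corollary}
For every $1\le\kappa\le n$, a $\kappa$-vertex connectivity certificate with $O(\kappa n)$ edges can be computed w.h.p.\ in $\Oish(1)$ CONGEST rounds, or with $\Oish(m)$ work and $\Oish(1)$ depth.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:dist} or \ref{thm:par} with $f=\kappa$ and $k=\lceil\log n\rceil$. The output $H$ has $O(\kappa n)$ edges. For every set $F$ of at most $\kappa$ vertices, $H\setminus F$ and $G\setminus F$ have the same connected components.
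\end{proof}

\end{document}
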